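\documentclass[10pt,oneside]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem*{thmA}{Theorem A}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\B}{\mathcal B}
\newcommand{\X}{\mathcal X}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Dj}{\dot\Delta_j}
\newcommand{\pot}{{\rm pot}}
\newcommand{\sol}{{\rm sol}}

\begin{document}
\title{\textbf{Global existence for the compressible Navier-Stokes-Euler system under an $L^p$ smallness condition, and blow-up for large $p$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
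We study the Cauchy problem for the compressible Navier-Stokes equations and the isothermal Euler equations coupled by a drag force in $\R^d$, $d\ge2$. Li and Shou obtained global solutions for data that are small in an $L^2$-type critical Besov space. We show that this norm may be arbitrarily large. It suffices that its $L^p$ analogue is small for some $p$ in an explicit interval $[2,p_d)$. This applies to both phases and all frequencies, and the solenoidal velocities may be measured with a still larger exponent. The time-decay rates are preserved. We also show that the range of $p$ is necessarily narrow. Our Lipschitz estimate is false for $p>\frac{2d}{d-1}$, and arbitrarily small data can blow up in finite time if $d=3$ and $p=\infty$, or if $d\ge4$ and $p>\frac{2(d-1)}{d-3}$.
\end{abstract}

\section{Introduction}

This paper concerns the Navier-Stokes-Euler (NS-Euler) system in $\R^d$, $d\geq 2$:
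\begin{equation}\label{m1}
\left\{\begin{aligned}
&\partial_t\rho+\div(\rho u)=0,\\
&\partial_t(\rho u)+\div(\rho u\otimes u)+\nabla P(\rho)=\Delta u-n(u-w),\\
&\partial_tn+\div(nw)=0,\\
&\partial_t(nw)+\div(nw\otimes w)+\nabla n=n(u-w),
\end{aligned}\right.
\end{equation}
with $(\rho,u,n,w)\to(1,0,1,0)$ as $|x|\to\infty$. The pressure $P$ is smooth, $P'>0$ and $P'(1)=1$. The physical constants are fixed as in the theorems of \cite{LS}. The system describes particles of density $n$ and velocity $w$ suspended in a viscous fluid of density $\rho$ and velocity $u$.

Choi \cite{Choi} constructed global solutions for small data in Sobolev spaces, and their decay rates were found in \cite{WZZ,TZ}. The work closest to ours is that of Li and Shou \cite{LS}, who reached the $L^2$-type critical Besov spaces; it is recalled in Theorem A below. A low Mach number limit in $H^3$ was recently obtained in \cite{LNZZ}. For the compressible Navier-Stokes equations alone, high frequencies may be measured in $L^p$ \cite{CD,CMZ,Haspot}, and so may the solenoidal velocity \cite{DH}. The optimal range $p<2d$ is now known for $d\le4$, under an additional low-frequency condition \cite{GSY,CG}.

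An inviscid phase is a different matter, since multi-dimensional sound propagation is unbounded on $L^p$ for $p\neq2$ \cite{Brenner}. Accordingly, the $L^p$ theory of the damped Euler equations in \cite{CBD} keeps the high frequencies in $L^2$. We know of no earlier global result for \eqref{m1} under an $L^p$-critical smallness condition with $p>2$.

\vspace{1ex}
Put $a=\rho-1$, $b=\log n$, $U=(a,u,b,w)$, $W=(b,w)$ and $r=u-w$. Then \eqref{m1} becomes
\begin{equation}\label{m2}
\left\{\begin{aligned}
&\partial_ta+\div u=N_a:=-\div(au),\\
&\partial_tu+\nabla a-\Delta u+r=N_u:=-u\cdot\nabla u+k_1\nabla a+k_2\Delta u+k_3r,\\
&\partial_tb+\div w=N_b:=-w\cdot\nabla b,\\
&\partial_tw+\nabla b-r=N_w:=-w\cdot\nabla w,\qquad\qquad U|_{t=0}=U_0,
\end{aligned}\right.
\end{equation}
where $k_1=1-\frac{P'(1+a)}{1+a}$, $k_2=-\frac a{1+a}$ and $k_3=1-\frac{e^b}{1+a}$. We abbreviate it as $\partial_tU=\mathcal LU+N$. With $\QQ=\nabla\Delta^{-1}\div$ and $\PP=\mathrm{Id}-\QQ$, we set $U^\pot=(a,\QQ u,b,\QQ w)$ and $U^\sol=(\PP u,\PP w)$. It is convenient to index Besov and Chemin-Lerner norms by their scaling:
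\[
\B^s_m:=\dot B^{\frac dm+s}_{m,1},\qquad
\|f\|_{\varrho,s,m}:=\sum_{j\in\mathbb Z}2^{j(\frac dm+s)}\|\Dj f\|_{L^\varrho(0,T;L^m)}.
\]
A superscript $\ell$ or $h$ restricts the sum to $j\le J$ or $j>J$. The integer $J\geq1$ is fixed in Section \ref{s2}; other choices give equivalent norms. For $2\le p\le q\le\infty$ define
\begin{equation}\label{norm}
\|U_0\|_{E_{p,q}}:=\|U_0^\pot\|_{\B^{-1}_p}+\|a_0\|_{\B^0_p}+\|(b_0,\QQ w_0)\|_{\B^1_p}
+\|U_0^\sol\|_{\B^{-1}_q}+\|\PP w_0\|_{\B^1_q}.
\end{equation}
These norms become weaker as $p$ or $q$ increases. The space of \cite{LS} is $E:=E_{2,2}$, and the solution norm used there is
\[
\begin{aligned}
\X(T):={}&\|U\|^\ell_{\infty,-1,2}+\|U\|^\ell_{1,1,2}+\|r\|^\ell_{2,-1,2}+\|r\|^\ell_{1,0,2}+\|a\|^h_{\infty,0,2}+\|a\|^h_{1,0,2}\\
&+\|u\|^h_{\infty,-1,2}+\|u\|^h_{1,1,2}+\|W\|^h_{\infty,1,2}+\|W\|^h_{1,1,2}.
\end{aligned}
\]

\begin{thmA}[Li-Shou {\cite[Theorems 1.1--1.3]{LS}}]
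{\rm(i)} If $U_0\in E$ and $\inf(1+a_0)>0$, then for some $T>0$ problem \eqref{m2} has a unique solution with $U\in\mathcal C([0,T];E)$, $u\in L^1(0,T;\B^1_2)$ and $\inf(1+a)>0$. The construction gives $\X(T)<\infty$.

{\rm(ii)} If $\|U_0\|_E$ is small enough, the solution is global and $\X(T)\le C\|U_0\|_E$ for all $T$.

{\rm(iii)} If moreover the low frequencies of $U_0$ lie in $\dot B^{\sigma_0}_{2,\infty}$, where $-\frac d2\le\sigma_0<\frac d2-1$, then
\begin{equation}\label{decay}
\|U(t)\|_{\dot B^\sigma_{2,1}}\le C(U_0,\sigma)\,(1+t)^{-\frac12(\sigma-\sigma_0)},\qquad t\geq1,\quad \sigma_0<\sigma\le\tfrac d2-1.
\end{equation}
\end{thmA}

Throughout, ``solution'' refers to the class in (i). Our main result removes the smallness of $\|U_0\|_E$ from (ii).

\begin{theorem}\label{T1}
Let $d\ge2$. Write $\eta=\frac d2-\frac dp$ and $\gamma=\frac dp-\frac dq$, and suppose that
\begin{equation}\label{pq}
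2\le p<q<\min\{2p,2d\},\qquad \frac{3d+1}{d-1}\,\eta\le\gamma<1-2\eta.
\end{equation}
There are $\varepsilon_0,C>0$, depending only on $d,p,q$ and $P$, such that for every $U_0\in E$ with
\begin{equation}\label{small}
\|U_0\|_{E_{p,q}}\le\varepsilon_0,
\end{equation}
problem \eqref{m2} has a unique global solution. It satisfies $\X(T)\le C\|U_0\|_E$ for all $T>0$, and
\begin{equation}\label{lip}
\|(a,b,w)\|_{L^\infty(\R_+\times\R^d)}+\int_0^\infty\|\nabla(u,b,w)\|_{L^\infty}\,dt\le C\|U_0\|_{E_{p,q}}.
\end{equation}
The same holds if the third term in \eqref{norm} is replaced by $\|(b_0,\QQ w_0)\|_{\dot B^{d/2+1-\eta}_{2,1}}$.
\end{theorem}

For $p=2$, condition \eqref{pq} reads $2<q<\min\{4,\frac{2d}{d-2}\}$. In general, an admissible $q$ exists exactly when $\eta<\frac1{16}$ for $d=2$, $\eta<\frac3{22}$ for $d=3$, and $\eta<\frac{d-1}{5d-1}$ for $d\ge4$. Since $\|U_0\|_{E_{p,q}}\lesssim\|U_0\|_{E_{p,p}}$, we obtain the following.

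\begin{cor}\label{C1}
Let $p_2=\frac{32}{15}$, $p_3=\frac{11}5$, and $p_d=2+\frac{4(d-1)}{5d^2-3d+2}$ for $d\ge4$. If $2\le p<p_d$, the conclusions of Theorem \ref{T1} hold with $E_{p,p}$ in place of $E_{p,q}$. In particular, by H\"older's inequality, for $2<p<p_d$ the solution is global whenever $\|U_0\|_{E_{\infty,\infty}}\|U_0\|_E^{2/(p-2)}$ is small enough.
\end{cor}

\begin{remark}
Here are two families of data covered by Theorem \ref{T1} for which $\|U_0\|_E\to\infty$ as $\lambda\to\infty$. Let $\chi\neq0$ be real, with $\widehat\chi\in C_c^\infty$, and let the components not mentioned be zero.

{\rm(a)} For $d=2,3$, $d<q<4$ and $0<\alpha<1-\frac dq$, take $u_0=\lambda^{\alpha-1}(-\partial_2,\partial_1,0)(\chi\sin\lambda x_1)$, omitting the last entry if $d=2$. This velocity has amplitude $\lambda^\alpha$, while $\|U_0\|_{E_{2,q}}\sim\lambda^{\alpha-1+d/q}\to0$.

{\rm(b)} For $0<s<\eta$, take $b_0=\lambda^{s-1}\chi(\lambda x)$. The last assertion of the theorem applies, although $\|\nabla b_0\|_{L^\infty}\sim\lambda^s\to\infty$.
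\end{remark}

These large solutions decay at the same rates as the small ones.

\begin{theorem}\label{T2}
In the setting of Theorem \ref{T1}, $\|U(t)\|_E\to0$ as $t\to\infty$. If the low frequencies of $U_0$ lie in $\dot B^{\sigma_0}_{2,\infty}$ with $-\frac d2\le\sigma_0<\frac d2-1$, then \eqref{decay} holds.
\end{theorem}

By analogy with the viscous equations, one might expect Corollary \ref{C1} to hold for all $p<2d$. This is false in every dimension.

\begin{theorem}\label{T3}
{\rm(i)} Let $d\ge2$ and $\frac{2d}{d-1}<p\le\infty$. There are no $\varepsilon_0,C>0$ such that every $U_0\in E$ with $\|U_0\|_{E_{p,p}}\le\varepsilon_0$ has a solution on $[0,1]$ with $\int_0^1\|\nabla b\|_{L^\infty}dt\le C\|U_0\|_{E_{p,p}}$.

{\rm(ii)} Let $d=3$ and $p=\infty$, or let $d\ge4$ and $\frac{2(d-1)}{d-3}<p\le\infty$. There are data $U_0\in C_c^\infty$, with $a_0=0$, $u_0=0$ and $\|U_0\|_{E_{p,p}}$ arbitrarily small, whose solutions have lifespan at most $1$.
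\end{theorem}

\begin{remark}
The supremum $p_c$ of the exponents for which smallness in $E_{p,p}$ gives global existence therefore satisfies $2+\frac{4(d-1)}{5d^2-3d+2}\le p_c\le2+\frac4{d-3}$ for $d\geq4$. Hence $p_c-2$ is of exact order $1/d$. For $d\ge3$, the factor containing $\|U_0\|_E$ in Corollary \ref{C1} cannot be dropped.

We do not determine the exact thresholds. In particular, the validity of \eqref{lip} in $E_{p,p}$ for $p_d\le p\le\frac{2d}{d-1}$ is left open. We also do not treat data outside $E$, although $\varepsilon_0$ and the bound \eqref{lip} are independent of $\|U_0\|_E$.
\end{remark}

We describe the ideas of the proof. The solution does not stay small in $E_{p,p}$, because sound waves may focus. However, focusing lasts only a short time, and it suffices to control time integrals of $L^q$ norms.

At high frequencies the drag damps the sound of the Euler phase within a time of order one, so only the local $L^2$ size of the data matters. This size is controlled by the $L^p$ norm, at the price of $\eta$ derivatives. We propagate it in an amalgam space, a variant of Kato's uniformly local spaces \cite{Kato}. The lost derivatives are recovered from Strichartz estimates on time intervals of length $2^{-j/2}$. Summation over such intervals goes back to Bahouri-Chemin \cite{BC} and Tataru \cite{Tataru}; here freezing the coefficients replaces their parametrices.

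The vorticity is rougher than the sound and cannot be treated as a source for it. We remove it by a quadratic normal form. A splitting into wave and transport parts also underlies the local theory in \cite{DLMS,Wang}, where the vorticity is assumed smoother. For the viscous phase we use Haspot's effective velocity \cite{Haspot} and product laws of the kind used in \cite{CD,DH}. At low frequencies we interpolate Strichartz estimates with $L^\infty$ bounds; related heat-wave estimates appear in \cite{GSY,CG}.

The blow-up is the classical crossing of characteristics \cite{Lax} in a converging spherical wave. The difficulty is that $u$ propagates with infinite speed and disturbs the solution near the origin. We avoid any pointwise analysis there by using the energy flux through two characteristics.

Section \ref{s2} contains the proof of Theorem \ref{T1}. Theorems \ref{T2} and \ref{T3} are proved in Sections \ref{s3} and \ref{s4}. The analytic tools are gathered in Section \ref{s5}.

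\section{Global existence}\label{s2}

We assume \eqref{pq}, which implies
\begin{equation}\label{exps}
\eta<\tfrac15,\qquad 2\eta p<1,\qquad \eta\le\tfrac{d-1}{2d}\gamma,\qquad 2\eta\le\tfrac{d-1}{2d}(\eta+\gamma),\qquad \eta+\gamma<1.
\end{equation}
The constants $c$, $C$ and those implicit in $\lesssim$ may depend on $J$. Constants denoted by $C_1$ do not.

\subsection{The a-priori estimates}

Let $\Phi=(\phi,\beta):=(\div w,\nabla b)$ and $\varrho_s:=\frac2{1+s}$. We use the amalgam norm
\[
\|f\|_X:=\Big(\sum_{k\in\mathbb Z^d}\|f\|^p_{L^2(k+[0,1)^d)}\Big)^{1/p}\le\min\{\|f\|_{L^2},\|f\|_{L^p}\},
\]
whose properties are listed in Lemma \ref{LX}. Define $\Z(T):=\Z^\ell+\mathcal V_p+\mathcal S_q+\mathcal A$, where
\begin{align*}
\Z^\ell&:=\|U\|^\ell_{\infty,-\gamma,q}+\|U\|^\ell_{\varrho_{-\gamma},-\gamma,q}+\|U\|^\ell_{1,1,q}+\|r\|^\ell_{2,-1,q}+\|r\|^\ell_{1,0,q}
+\|U^\pot\|^\ell_{\infty,0,p}+\|U^\pot\|^\ell_{1,2,p},\\
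\mathcal V_m&:=\|a\|^h_{\infty,0,m}+\|a\|^h_{1,0,m}+\|\QQ u\|^h_{\infty,-1,m}+\|\QQ u\|^h_{1,1,m},\\
\mathcal S_m&:=\|\PP u\|^h_{\infty,-1,m}+\|\PP u\|^h_{1,1,m}+\|\PP w\|^h_{\infty,1,m}+\|\PP w\|^h_{1,1,m},\\
\mathcal A&:=\sum_{j>J}2^{j\frac dp}\|\Dj\Phi\|_{L^\infty_T(X)\cap L^1_T(X)}+\|\Phi\|^h_{1,0,q}+\|\Phi\|^h_{2,0,q}.
\end{align*}
Let $\Z_0$ be the quantity \eqref{norm} with its third term replaced by $\sum_{j>J}2^{jd/p}\|\Dj\Phi(0)\|_X$. It is bounded by a multiple of either of the two norms allowed in Theorem \ref{T1}.

\begin{prop}\label{P}
There are $J$, $\varepsilon_1>0$ and $C_0$ such that any solution on $[0,T]$ with $\Z(T)\le\varepsilon_1$ satisfies
\[
\Z(T)\le C_0\big(\Z_0+\Z(T)^2\big),\qquad \X(T)\le C_0\big(\|U_0\|_E+\Z(T)\X(T)\big).
\]
\end{prop}

Bernstein's inequality, \eqref{XB} and interpolation give the following bounds, which we use without further comment:
\begin{equation}\label{cons}
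\left\{\begin{aligned}
&\|(a^\ell,u,W)\|_{\varrho_s,s,q}\lesssim\Z\quad(-\gamma\le s\le1),\qquad \|r\|_{\varrho_s,s-1,q}\lesssim\Z\quad(0\le s\le1),\\
&\|a\|_{\varrho_s,s,q}+\|a\|_{\infty,s,q}\lesssim\Z\quad(-\gamma\le s\le0),\qquad \|a\|_{\infty,0,p}\lesssim\Z,\\
&\|\nabla W\|_{\varrho,s,q}\lesssim\Z\quad(-1\le s\le-\eta,\ 2\le\varrho\le\infty),\qquad \|\nabla W\|_{1,0,q}+\|\nabla W\|_{2,0,q}\lesssim\Z.
\end{aligned}\right.
\end{equation}
In particular, $\Z$ controls the left side of \eqref{lip} on $[0,T]$. We take $\varepsilon_1\le1$ so small that $|(a,b)|\le\frac12$ and that $v=w$ satisfies \eqref{vsmall} below. Thanks to the last two terms of $\Z^\ell$, the $L^p$ and $X$ sums in $\mathcal V_p$ and $\mathcal A$ remain $\lesssim\Z$ when they are extended to $j>J-5$.

\begin{proof}[Proof of Theorem \ref{T1}]
Since $\|a_0\|_{L^\infty}\lesssim\varepsilon_0$, Theorem A(i) gives a maximal solution on $[0,T^*)$. For $T<T^*$ we have $\Z(T)\lesssim\X(T)<\infty$. The function $\Z$ is continuous by dominated convergence, and $\Z(0)\lesssim\Z_0$. For small $\varepsilon_0$, Proposition \ref{P} and a continuity argument give $\Z(T)\le2C_0\Z_0$, and then $\X(T)\le2C_0\|U_0\|_E$, for all $T<T^*$.

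Suppose that $T^*<\infty$. By \eqref{N2} below, $\partial_t\Dj U\in L^1(0,T^*;L^2)$, so each block converges as $t\to T^*$. The suprema in time of the blocks are summable, because $\X$ is bounded. Hence $U(t)$ converges in $E$ to a limit with $|a|\le\frac12$. Theorem A(i) then extends the solution beyond $T^*$, a contradiction.
\end{proof}

The rest of this section proves Proposition \ref{P}. We start with the nonlinear terms.

\begin{lemma}\label{LN}
If $\Z\le\varepsilon_1$, then
\begin{align}
&\|N^\pot\|_{1,-1,p}+\|N^\sol\|_{1,-1,q}\lesssim\Z^2,\label{N1}\\
&\|N\|_{1,-1,2}\lesssim\Z\X.\label{N2}
\end{align}
\end{lemma}

\begin{proof}
As $\frac dq-\gamma>0$, the composition estimate \eqref{comp} gives $\|k_i\|_{\B^s_q}\lesssim\|(a,b)\|_{\B^s_q}$ for $s=-\gamma$ and $s=0$. For $k_1$ and $k_2$, only $a$ appears on the right.

Each of the terms $u\cdot\nabla u$, $w\cdot\nabla W$, $a\div u$, $k_3r$, $u\cdot\nabla a^\ell$ and $k_1\nabla a^\ell$ is a product $fg$, where
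\[
f\in L^{\varrho_{-\gamma}}_T(\B^{-\gamma}_q)\cap L^2_T(\B^0_q),\qquad g\in L^{\varrho_\gamma}_T(\B^{\gamma-1}_q)\cap L^2_T(\B^{-1}_q)
\]
have norms $\lesssim\Z$. The exponents $\varrho_{-\gamma}$ and $\varrho_\gamma$ are conjugate, so \eqref{A4} bounds these terms in $L^1_T(\B^{-1}_p)$ by $C\Z^2$. The same bound holds for $u\cdot\nabla a^h$ and $k_1\nabla a^h$ by \eqref{A3}, since $\|a\|^h_{2,0,p}\lesssim\Z$.

It remains to consider
\[
k_2\Delta u=k_2\Delta u^\ell+k_2\Delta\QQ u^h+\big(T_{\Delta\PP u^h}k_2+R(k_2,\Delta\PP u^h)\big)+T_{k_2}\Delta\PP u^h.
\]
Here $k_2$ is bounded in $L^\infty_T(\B^{-\gamma}_q\cap\B^0_q)$ by $C\Z$. The first three pieces are $O(\Z^2)$ in $L^1_T(\B^{-1}_p)$, by \eqref{A4}, \eqref{A3} and \eqref{A1}--\eqref{A2} respectively. The last piece is $O(\Z^2)$ in $L^1_T(\B^{-1}_q)$ by \eqref{A3}. Its divergence is $T_{\partial_ik_2}\Delta(\PP u^h)^i$, which is $O(\Z^2)$ in $L^1_T(\B^{-2}_p)$ by \eqref{A1}. Its potential part is therefore $O(\Z^2)$ in $L^1_T(\B^{-1}_p)$. This proves \eqref{N1}.

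Finally, \eqref{A3} with $m=2$ gives
\[
\|N\|_{1,-1,2}\lesssim\|U\|_{2,0,q}\big(\|U\|_{2,0,2}+\|r\|_{2,-1,2}\big)+\|a\|_{\infty,0,q}\|u\|_{1,1,2}\lesssim\Z\X.\qedhere
\]
\end{proof}

\subsection{Low-frequency analysis}

The semigroup $e^{t\mathcal L}$ preserves the splitting into potential and solenoidal parts.

\begin{lemma}\label{Llow}
Let $j\le J$ and $V(t)=e^{t\mathcal L}V_0$, where $V_0=\Dj f$. For $2\le m\le\infty$,
\begin{equation}\label{semi}
\|V(t)\|_{L^m}\lesssim2^{-j(\frac d2-\frac dm)}e^{-c2^{2j}t}\|V_0\|_{L^m},\qquad
\|V^\sol(t)\|_{L^m}\lesssim e^{-c2^{2j}t}\|V_0^\sol\|_{L^m}.
\end{equation}
Moreover, for $1\le\varrho\le\varrho_{-\gamma}$,
\begin{equation}\label{lowstr}
2^{j(\frac dq-1+\frac2\varrho)}\|V^\pot\|_{L^\varrho(\R_+;L^q)}\lesssim2^{j(\frac dp-1)}\|V_0^\pot\|_{L^p}.
\end{equation}
\end{lemma}

\begin{proof}
Write $V=(a,u,b,w)$, and let $M(\xi)$ be the symbol of $\mathcal L$. We have
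\begin{equation}\label{fen}
\tfrac d{dt}|\widehat V|^2=-2|\xi|^2|\hat u|^2-2|\hat r|^2,
\end{equation}
and for $|\xi|\le2^{J+3}$ this dissipation also controls $|\xi|^2|\hat w|^2$. As in \cite{LS}, add to $|\widehat V|^2$ a small multiple of $\operatorname{Re}(\hat u\cdot\overline{i\xi\hat a}+\hat w\cdot\overline{i\xi\hat b})$. The derivative of this term contains $-|\xi|^2(|\hat a|^2+|\hat b|^2)$, and its other contributions are absorbed by Young's inequality. Thus $|e^{tM(\xi)}|\lesssim e^{-c|\xi|^2t}$ for $|\xi|\le2^{J+3}$.

Let $\mu(\xi)=e^{tM(2^j\xi)}\widetilde\varphi(\xi)$, where $\widetilde\varphi$ is a smooth annular cut-off equal to $1$ on the spectrum of $\dot\Delta_0$. The derivatives of $M$ are bounded, so Duhamel's formula gives $\|\mu\|_{H^k}\lesssim(1+2^jt)^ke^{-c2^{2j}t}$. For an integer $k>\frac d2$ we get
\[
\|\mathcal F^{-1}\mu\|_{L^1}\lesssim\|\mu\|_{L^2}^{1-\frac d{2k}}\|\mu\|_{H^k}^{\frac d{2k}}\lesssim(1+2^jt)^{\frac d2}e^{-c2^{2j}t}\lesssim2^{-\frac{jd}2}e^{-c'2^{2j}t}.
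\]
Interpolation with $L^2$ gives the first bound in \eqref{semi}. On the solenoidal part the symbol is $\left(\begin{smallmatrix}-1-|\xi|^2&1\\1&-1\end{smallmatrix}\right)$. The same argument then has $1+2^{2j}t$ in place of $1+2^jt$, and gives the second bound.

To prove \eqref{lowstr}, assume that $V=V^\pot$. Set $\varsigma=a+b$, $v=u+w$, $\vartheta=a-b$ and $\tilde\vartheta=\vartheta-\frac12\div r$. Then
\begin{align}
&\partial_t\varsigma+\div v=0,\qquad\partial_tv+\nabla\varsigma=\Delta u,\label{wave}\\
&\partial_t\tilde\vartheta-\tfrac12\Delta\tilde\vartheta=\Delta\div(\tfrac14r-\tfrac12u),\qquad\partial_tr+2r=-\nabla\vartheta+\Delta u.\label{diff}
\end{align}
The sources in \eqref{diff} carry factors $2^{3j}$ and $2^j$. As $\eta<1$, these compensate for the loss $2^{-j\eta}$ in \eqref{semi}. Hence $\|(\vartheta,r)(t)\|_{L^p}\lesssim e^{-c2^{2j}t}\|V_0\|_{L^p}$, and Bernstein's inequality gives \eqref{lowstr} for $(\vartheta,r)$.

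For $(\varsigma,v)$, let $I_k=[k2^{-2j},(k+1)2^{-2j}]$, $q_0=\frac{2q}p$ and $\varrho_*=\frac2{p\eta}$. By \eqref{exps}, the pair $(\varrho_*,q_0)$ is admissible in Lemma \ref{LS}. Since $\|\Delta u\|_{L^1(I_k;L^2)}\lesssim e^{-ck}\|V_0\|_{L^2}$, equations \eqref{wave} and \eqref{semi} give
\[
\|(\varsigma,v)\|_{L^{\varrho_*}(I_k;L^{q_0})}\lesssim e^{-ck}2^{j(\frac d2-\frac d{q_0}-\frac1{\varrho_*})}\|V_0\|_{L^2},\qquad
\|(\varsigma,v)\|_{L^\infty(I_k;L^\infty)}\lesssim e^{-ck}2^{-\frac{jd}2}\|V_0\|_{L^\infty}.
\]
These are bounds for a linear operator, in which we include the projection on the potential part and a fattened dyadic block. Riesz-Thorin interpolation with weights $\frac2p$ and $1-\frac2p$ yields
\[
\|(\varsigma,v)\|_{L^{1/\eta}(I_k;L^q)}\lesssim e^{-ck}2^{j(\gamma-2\eta)}\|V_0\|_{L^p}.
\]
We have $\frac1\varrho\ge\frac{1-\gamma}2>\eta$. H\"older's inequality on $I_k$ and summation over $k\geq0$ finish the proof.
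\end{proof}

\begin{lemma}\label{Llow2}
If $\Z\le\varepsilon_1$, then $\Z^\ell\lesssim\Z_0+\Z^2$, and the low-frequency part of $\X$ is $\lesssim\|U_0\|_E+\Z\X$.
\end{lemma}

\begin{proof}
Use Duhamel's formula, Minkowski's inequality, Lemma \ref{Llow} and \eqref{N1}. The second and third terms of $\Z^\ell$ are bounded by \eqref{lowstr} and the solenoidal estimate in \eqref{semi}. The first estimate in \eqref{semi} controls $\|U^\pot\|^\ell_{\infty,\eta-1,p}+\|U^\pot\|^\ell_{1,1+\eta,p}$. As $\eta-1\le-\gamma$, this and the solenoidal estimate bound the first term and the last two terms.

Next, $\partial_tr+2r=-\nabla(a-b)+\Delta u+N_u-N_w$. For $\varrho=1,2$ and $m=2,q$ this gives
\[
\|r\|^\ell_{\varrho,\frac2\varrho-2,m}\lesssim\|r_0\|^\ell_{\B^{-1}_m}+\|U\|^\ell_{\varrho,\frac2\varrho-1,m}+\|N\|^\ell_{1,-1,m},
\]
which completes the bound for $\Z^\ell$. For $\X$, use this inequality and \eqref{semi} with $m=2$, together with \eqref{N2}.
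\end{proof}

\subsection{High-frequency analysis}

We first treat the viscous phase and the vorticity. Put $D_t=\partial_t+w\cdot\nabla$.

\begin{lemma}\label{Lvis}
If $J$ is large enough and $\Z\le\varepsilon_1$, then
\begin{align*}
\mathcal V_p+\mathcal S_q&\le C(\Z_0+\Z^2)+C_1\|\QQ w\|^h_{1,-1,p},\\
\mathcal V_2+\mathcal S_2&\le C(\|U_0\|_E+\Z\X)+C_1\|\QQ w\|^h_{1,-1,2}.
\end{align*}
\end{lemma}

\begin{proof}
The effective velocity $\zeta=\QQ u-\nabla\Delta^{-1}a$ satisfies
\[
\partial_t\zeta-\Delta\zeta=\QQ w+\QQ N_u-\nabla\Delta^{-1}N_a,\qquad
\partial_ta+u\cdot\nabla a+a=-\div\zeta-a\div u.
\]
For $m=2,p$ and $j>J$, apply the heat estimate to $\Dj\zeta$ and the $L^m$ transport estimate to $\Dj a$. With the commutator estimate \eqref{A6} and $\QQ u=\zeta+\nabla\Delta^{-1}a$, we obtain
\[
\mathcal V_m\le C_1\|\QQ w\|^h_{1,-1,m}+C\Big(\|(\nabla a_0,\QQ u_0)\|^h_{\B^{-1}_m}+\|N^\pot\|_{1,-1,m}+\|u\|_{1,1,q}\|a\|_{\infty,0,m}+\|a\div u\|^h_{1,0,m}\Big).
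\]
By Bony's decomposition,
\[
\|a\div u\|^h_{1,0,m}\lesssim\|a\|_{L^\infty_T(L^\infty)}\sum_{j>J-5}2^{j\frac dm}\|\Dj\div u\|_{L^1_T(L^m)}+\|\div u\|_{L^1_T(L^\infty)}\|a\|_{\infty,0,m}.
\]
In view of Lemma \ref{LN}, all the nonlinear terms are $\lesssim\Z^2$ for $m=p$, and $\lesssim\Z\X$ for $m=2$.

For the solenoidal part, let $\Omega_{ik}=\partial_iw^k-\partial_kw^i$. Then
\[
\partial_t\PP u-\Delta\PP u+\PP u=\PP w+\PP N_u,\qquad
D_t\Omega_{ik}+\Omega_{ik}=\partial_iu^k-\partial_ku^i-\partial_iw^l\,\Omega_{lk}+\partial_kw^l\,\Omega_{li}.
\]
For $m=2,q$, the heat and transport estimates give
\begin{align*}
\|\PP u\|^h_{\infty,-1,m}+\|\PP u\|^h_{1,1,m}&\le C_12^{-2J}\|\PP w\|^h_{1,1,m}+C\big(\|\PP u_0\|_{\B^{-1}_m}+\|N^\sol\|_{1,-1,m}\big),\\
\|\PP w\|^h_{\infty,1,m}+\|\PP w\|^h_{1,1,m}&\le C_1\|\PP u\|^h_{1,1,m}+C\big(\|\PP w_0\|_{\B^1_m}+\|\nabla w\|_{1,0,q}\|\Omega\|_{\infty,0,m}+\|\Omega\|_{\infty,0,q}\|\nabla w\|_{1,0,m}\big),
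\end{align*}
where we used \eqref{A5} and \eqref{A6}. The nonlinear terms are $\lesssim\Z^2$ for $m=q$, and $\lesssim\Z\X$ for $m=2$. For large $J$, the term with the factor $2^{-2J}$ is absorbed.
\end{proof}

The next lemma is the key linear estimate. For a pair $G=(\varphi,\psi)$, consisting of a scalar and a vector field, write $A(\nabla)G=(\div\psi,\nabla\varphi)$. In the $L^q$ bound, Bernstein's inequality alone would give $2^{-j(\eta+\gamma)}$ in place of $2^{-j\gamma}$.

\begin{lemma}\label{Lsound}
Let $j\ge1$, and suppose that
\begin{equation}\label{vsmall}
\|v\|_{L^\infty_T(L^\infty)}+\|\nabla v\|_{L^1_T(L^\infty)}+\|\nabla v\|_{L^2_T(L^\infty)}\le1.
\end{equation}
Let $G=(\varphi,\psi)\in\mathcal C([0,T];L^2)$ have spectrum in $\{\frac342^j\le|\xi|\le\frac832^j\}$, with $\psi=\QQ\psi$, and solve
\[
\partial_tG+v\cdot\nabla G+A(\nabla)G+\tfrac12G=F.
\]
Then
\begin{equation}\label{key}
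\|G\|_{L^\infty_T(X)\cap L^1_T(X)}+2^{-j\gamma}\|G\|_{L^1_T(L^q)\cap L^2_T(L^q)}\le C_1\big(\|G(0)\|_X+\|F\|_{L^1_T(X)}\big).
\end{equation}
The bound for the first term also holds with $L^2$ in place of $X$.
\end{lemma}

\begin{proof}
No constant in this proof depends on $J$.

\textbf{Step 1: local energy.} Let $\omega_k=e^{-\langle x-k\rangle/8}$ for $k\in\mathbb Z^d$, so that $|\nabla\omega_k|\le\omega_k/8$. Testing the equation with $\omega_k^2G$ gives
\[
\tfrac d{dt}\|\omega_kG\|_{L^2}+\tfrac14\|\omega_kG\|_{L^2}\le\tfrac12\|\div v\|_{L^\infty}\|\omega_kG\|_{L^2}+\|\omega_kF\|_{L^2}.
\]
Apply Gr\"onwall's lemma and take the $\ell^p$ norm in $k$. By \eqref{Xloc},
\[
\|G(t)\|_X\lesssim e^{-t/4}\|G(0)\|_X+\int_0^te^{-(t-t')/4}\|F(t')\|_X\,dt'.
\]
This bounds the first term of \eqref{key}. The $L^2$ case is the same with $\omega_k=1$.

\textbf{Step 2: short time intervals.} Put $\tau=2^{-\lfloor j/2\rfloor}$ and $\delta=2\eta$. Choose a Schwartz function $\chi$ with spectrum in $B(0,\frac1{10})$ and $|\chi|\ge1$ on $[0,1]^d$. Set $\chi_k(x)=\chi(x/\tau-k)$ and $v_k(t)=v(t,\tau k)$. Then
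\[
(\partial_t+v_k\cdot\nabla+A(\nabla))(\chi_kG)=F_k:=\chi_k(F-\tfrac12G)+\chi_k(v_k-v)\cdot\nabla G+\big(v_k\cdot\nabla\chi_k+A(\nabla\chi_k)\big)G.
\]
The function $\chi_kG$, and hence $F_k$, has spectrum in $\{2^{j-1}\le|\xi|\le2^{j+2}\}$. We have $|v_k-v|\le\tau\|\nabla v\|_{L^\infty}|x/\tau-k|$ and $\tau2^j\le2\tau^{-1}$. Thus \eqref{Xloc} gives
\[
\big\|(\|F_k\|_{L^2})_k\big\|_{\ell^p}\lesssim\|F\|_X+\tau^{-1}H,\qquad H(t):=(1+\|\nabla v(t)\|_{L^\infty})\|G(t)\|_X.
\]
The drift $v_k(t)$ is removed by a time-dependent translation, which preserves Lebesgue norms. By \eqref{exps}, the pair $(1/\delta,q)$ is admissible in Lemma \ref{LS}. Hence, for any interval $I\subset[0,T]$ of length $\tau$ and any $t_0\in I$,
\[
\|\chi_k\varphi\|_{L^{1/\delta}(I;L^q)}\lesssim2^{j(\eta+\gamma-\delta)}\big(\|\chi_kG(t_0)\|_{L^2}+\|F_k\|_{L^1(I;L^2)}\big).
\]
Now $\|\varphi\|_{L^q}\le\|(\|\chi_k\varphi\|_{L^q})_k\|_{\ell^p}$, and $1/\delta\ge p$. Take the $\ell^p$ norm in $k$, use Minkowski's inequality, and average over $t_0$:
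\[
\|\varphi\|_{L^{1/\delta}(I;L^q)}\lesssim2^{j(\eta+\gamma-\delta)}\int_I\big(\tau^{-1}H+\|F\|_X\big)dt.
\]
For $\varrho=1,2$, H\"older's inequality and $(\tau2^j)^{-\delta}\le2^{-j\eta}$ give
\[
\|\varphi\|_{L^\varrho(I;L^q)}\lesssim2^{j\gamma}\big(\|H\|_{L^\varrho(I)}+\|F\|_{L^1(I;X)}\big).
\]

\textbf{Step 3: summation.} If $T\ge\tau$, cover $[0,T]$ by such intervals, with overlap at most two, and sum in $\ell^\varrho$. By \eqref{vsmall},
\[
\|H\|_{L^\varrho(0,T)}\lesssim\|G\|_{L^\infty_T(X)\cap L^1_T(X)},
\]
so the bound for $\varphi$ follows from Step 1. If $T<\tau$, it follows directly from \eqref{XB}, since $\tau^{1/2}\lesssim2^{-j\eta}$.

Finally, let $\Lambda=(-\Delta)^{1/2}$. The pair $(\Lambda^{-1}\div\psi,\Lambda^{-1}\nabla\varphi)$ solves the same system. By \eqref{Xcom}, its source has $X$ norm $\lesssim\|F\|_X+\|\nabla v\|_{L^\infty}\|G\|_X$. The preceding argument therefore bounds $\Lambda^{-1}\div\psi$, and hence $\psi=\QQ\psi$.
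\end{proof}

We can now estimate the sound in the Euler phase.

\begin{lemma}\label{Lac}
If $J$ is large enough and $\Z\le\varepsilon_1$, then
\[
\mathcal A\le C(\Z_0+\Z^2)+C_1\mathcal V_p,\qquad
\mathcal A_2:=\|\Phi\|^h_{\infty,0,2}+\|\Phi\|^h_{1,0,2}\le C(\|U_0\|_E+\Z\X)+C_1\mathcal V_2.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: symmetrizing the damping.} Let $K=(K_1,K_2)$, where $K_1=\partial_iw^k\partial_kw^i$ and $K_2=\beta_k\nabla w^k$. Differentiating the Euler equations gives
\begin{equation}\label{Dt}
D_t\phi+\div\beta+\phi=\div u-K_1,\quad D_t\beta+\nabla\phi=-K_2,\quad
D_t\partial_iw^k=-\partial_i\beta_k-\partial_iw^k+\partial_iu^k-\partial_iw^l\partial_lw^k.
\end{equation}
For $j>J$, put $\mathcal M_j=\frac12\nabla\Delta^{-1}\Dj$, $G^0_j=(\Dj\phi,\Dj\beta+\mathcal M_j\phi)$ and $\mathcal D=D_t+A(\nabla)+\frac12$. A direct computation gives
\begin{gather}
\mathcal DG^0_j=F^0_j-(\Dj K_1,\ \Dj K_2+\mathcal M_jK_1),\label{G0}\\
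F^0_j:=\Big(\Dj\div u+[w\cdot\nabla,\Dj]\phi,\ \ \mathcal M_j(\div u-\tfrac12\phi)+[w\cdot\nabla,\Dj]\beta+[w\cdot\nabla,\mathcal M_j]\phi\Big).\nonumber
\end{gather}
Commutators with $m(D)\Dj$, for homogeneous $m$, reduce to commutators with $\Dj$. Indeed, if $m_j$ is $m$ times a fattened dyadic cut-off, then
\begin{equation}\label{split}
[w\cdot\nabla,m(D)\Dj]f=[w\cdot\nabla,m_j(D)]\Dj f+m_j(D)[w\cdot\nabla,\Dj]f,
\end{equation}
and the first term on the right is controlled by \eqref{Xcom}.

By \eqref{A5}, $\|K\|_{1,0,2}\lesssim\|\nabla W\|_{L^1_T(L^\infty)}\|\nabla W\|_{\infty,0,2}\lesssim\Z\X$. By \eqref{A6}, the commutators in $F_j^0$ obey the same bound. The $L^2$ version of Lemma \ref{Lsound}, applied to \eqref{G0}, gives
\[
\mathcal A_2\le C(\|U_0\|_E+\Z\X)+C_1\mathcal V_2+C_12^{-J}\mathcal A_2.
\]
This proves the second assertion.

\textbf{Step 2: the normal form.} The norm $\Z$ does not control $K$ with $\frac dp$ derivatives in $X$, because $K$ contains the vorticity. We therefore set
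\[
\Theta_j=\Dj(\Delta^{-1}\div K_2,\ \nabla\Delta^{-1}K_1),\qquad G_j=G^0_j+\Theta_j.
\]
Since $A(\nabla)\Theta_j=(\Dj K_1,\Dj\QQ K_2)$, equation \eqref{G0} becomes
\begin{equation}\label{G1}
\mathcal DG_j=F_j:=F^0_j-(0,\ \Dj\PP K_2+\mathcal M_jK_1)+(D_t+\tfrac12)\Theta_j.
\end{equation}
The second component of $G_j$ is a gradient. We claim that
\begin{equation}\label{Fj}
\sum_{j>J}2^{j\frac dp}\|F_j\|_{L^1_T(X)}\le C_1\mathcal V_p+C_12^{-J}\mathcal A+C\Z^2.
\end{equation}
The first two terms on the right account for the linear part of $F^0_j$. By \eqref{Xcom2} and \eqref{split}, its commutators contribute at most
\[
C\|\nabla w\|_{L^1_T(L^\infty)}\Z+C\|w\|_{2,1,q}\|\Phi\|_{2,0,q}\lesssim\Z^2.
\]

Write $\Psi=\nabla W$. Below, a product such as $\Psi\Psi$ stands for any product of components. Both $-\gamma$ and $\gamma-1$ lie in $[-1,-\eta]$. Apply \eqref{A1} to both paraproducts and \eqref{A2} to the remainder. By \eqref{cons},
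\begin{equation}\label{KK}
\|\Psi\Psi\|_{\varrho,-1,p}\lesssim\|\Psi\|_{2\varrho,-\gamma,q}\|\Psi\|_{2\varrho,\gamma-1,q}\lesssim\Z^2,\qquad\varrho=1,\infty.
\end{equation}
This bounds $\mathcal M_jK_1$ and $\Theta_j$; more precisely,
\begin{equation}\label{Theta}
\sum_{j>J}2^{j\frac dp}\|\Theta_j\|_{L^\infty_T(L^p)\cap L^1_T(L^p)}\lesssim\Z^2.
\end{equation}

Next, $D_t\Theta_j$ consists of an operator of order $-1$ applied to $\Dj D_tK$, plus a commutator. By \eqref{split}, \eqref{A6} and \eqref{KK}, the commutator contributes at most $C\|\nabla w\|_{1,0,q}\|K\|_{\infty,-1,p}\lesssim\Z^3$. Likewise, $\PP K_2$ is an operator of order $-1$ applied to
\[
\partial_l(K_2)_i-\partial_i(K_2)_l=\partial_iw^k\,\partial_l\beta_k-\partial_lw^k\,\partial_i\beta_k.
\]
By \eqref{Dt}, this expression and $D_tK$ are linear combinations of
\[
\Psi\Psi,\qquad\Psi\Psi\Psi,\qquad\Psi\nabla u,\qquad\Psi\nabla\Phi.
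\]
The point is that no derivative of the vorticity occurs. It suffices to bound these four terms in the norm $\sum_{j>J}2^{j(d/p-1)}\|\Dj\cdot\|_{L^1_T(X)}$, which is weaker than $\|\cdot\|_{1,-1,p}$.

The first term is covered by \eqref{KK}. For the next two, \eqref{A3} and \eqref{A4} give
\begin{align*}
\|\Psi\Psi\Psi\|_{1,-1,p}&\lesssim\|\Psi\|_{1,0,q}\|\Psi\Psi\|_{\infty,-1,p}\lesssim\Z^3,\\
\|\Psi\nabla u\|_{1,-1,p}&\lesssim\|\Psi\|_{\varrho_{-\gamma},-\gamma,q}\|u\|_{\varrho_\gamma,\gamma,q}+\|\Psi\|_{2,0,q}\|u\|_{2,0,q}\lesssim\Z^2.
\end{align*}
In the last term, the paraproduct $T_\Psi\nabla\Phi$ contributes at most
\[
C\|\Psi\|_{L^1_T(L^\infty)}\sum_{j>J-5}2^{j\frac dp}\|\Dj\Phi\|_{L^\infty_T(X)}\lesssim\Z^2.
\]
By \eqref{A1} and \eqref{A2}, the rest satisfies
\[
\|T_{\nabla\Phi}\Psi+R(\Psi,\nabla\Phi)\|_{1,-1,p}\lesssim\|\Psi\|_{2,0,q}\|\Phi\|_{2,0,q}\lesssim\Z^2.
\]
This proves \eqref{Fj}.

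\textbf{Step 3: conclusion.} Apply Lemma \ref{Lsound} to \eqref{G1}, multiply by $2^{jd/p}$, and sum over $j>J$. Note that $\frac dp-\gamma=\frac dq$. We have $\Dj\Phi=G_j-\Theta_j-(0,\mathcal M_j\phi)$. The term $\Theta_j$, including its initial value, is controlled by \eqref{Theta} and Bernstein's inequality. We obtain
\[
\mathcal A\le C(\Z_0+\Z^2)+C_1\mathcal V_p+C_12^{-J}\mathcal A,
\]
and the last term is absorbed.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P}]
Since $\QQ w=\nabla\Delta^{-1}\phi$, inequality \eqref{XB} gives
\[
\|\QQ w\|^h_{1,-1,p}\le C_12^{-(2-\eta)J}\mathcal A,\qquad\|\QQ w\|^h_{1,-1,2}\le C_12^{-2J}\mathcal A_2.
\]
Fix $J$ so large that these terms can be absorbed when Lemmas \ref{Lvis} and \ref{Lac} are combined, and then fix $\varepsilon_1$. Adding the bounds of Lemma \ref{Llow2} gives both estimates.
\end{proof}

\section{Time-decay rates}\label{s3}

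\begin{proof}[Proof of Theorem \ref{T2}]
Since $\X(\infty)<\infty$, estimate \eqref{N2} shows that $\Dj U$ and $\partial_t\Dj U$ belong to $L^1(\R_+;L^2)$. Each block thus tends to zero. Dominated convergence gives $\|U(t)\|_E\to0$. Choose $t_0$ such that $U(t_0)$ is small enough for Theorem A(ii)--(iii). It remains to show that $U^\ell\in L^\infty(0,t_0;\dot B^{\sigma_0}_{2,\infty})$.

Every term of $N$ is a product $fg$, where $f$ is one of $a,u,w,k_1,k_2,k_3$ and $g$ is one of $\nabla U,r,\Delta u$. Writing $k_i$ as its linear part plus a quadratic remainder, we see from \eqref{A3} and \eqref{comp} that $f\in L^\infty(0,t_0;\dot B^{d/2-1}_{2,1})$. Suppose that $U^\ell\in L^\infty(0,t_0;\dot B^\sigma_{2,\infty})$ for some $\sigma\in[1-\frac d2,\frac d2-1]$. Then $g\in L^1(0,t_0;\dot B^\sigma_{2,\infty})$. In this range the product maps $\dot B^{d/2-1}_{2,1}\times\dot B^\sigma_{2,\infty}$ into $\dot B^{\sigma-1}_{2,\infty}$ \cite[Chapter 2]{BCD}. Duhamel's formula and \eqref{semi} therefore give
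\[
U^\ell\in L^\infty\big(0,t_0;\dot B^{\max\{\sigma-1,\sigma_0\}}_{2,\infty}\big).
\]
Start from $\sigma=\frac d2-1$ and iterate. If the index falls below $1-\frac d2$, use the value $\sigma=1-\frac d2$ in the last step. After finitely many steps we reach $\sigma_0$. Theorem A(iii), applied from time $t_0$, gives \eqref{decay}.
\end{proof}

\section{Obstructions for large exponents}\label{s4}

\subsection{The proof of Theorem \ref{T3}(i)}

The argument superposes many focusing waves. The threshold $\frac{2d}{d-1}$ is the one familiar from local smoothing for the wave equation \cite{Sogge}.

Suppose that the estimate holds. Let $U_0\in E$ have spectrum in $\{\lambda\le|\xi|\le2\lambda\}$, and let $U^\varepsilon$ be the solution with data $\varepsilon U_0$. By Theorem A(ii) and \eqref{N2}, its nonlinear term is $O(\varepsilon^2)$ in $L^1(\B^{-1}_2)$. Hence $\varepsilon^{-1}\Dj U^\varepsilon\to\Dj e^{t\mathcal L}U_0$ uniformly, for each $j$. By Bernstein's inequality, the linear solution with data $(0,0,b_0,0)$ must then satisfy, for large $\lambda$,
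\begin{equation}\label{linest}
\int_0^1\|b(t)\|_{L^\infty}dt\lesssim\lambda^{\frac dp}\|b_0\|_{L^p}.
\end{equation}

For this solution, \eqref{fen} gives $\int_0^1|\hat u|\,dt\lesssim\lambda^{-1}|\hat b_0|$. Up to an error of this size, $\hat b$ solves $z''+z'+|\xi|^2z=0$ with $z(0)=\hat b_0$ and $z'(0)=0$. Therefore
\[
\hat b(t,\xi)=\big(e^{-t/2}\cos(t|\xi|)+O(\lambda^{-1})\big)\hat b_0(\xi),\qquad0\le t\le1.
\]
Take a nonzero radial function $0\le\widehat\psi\in C_c^\infty(\{1<|\xi|<2\})$. For $s\in[\frac12,1]$, put $b_0^s=\cos(s\Lambda)[\psi(\lambda\cdot)]$. The corresponding solution satisfies
\[
b^s(t,0)=\frac{e^{-t/2}}{2(2\pi)^d}\int\cos\big(\lambda(t-s)|\xi|\big)\widehat\psi(\xi)\,d\xi+O(\lambda^{-1})\ge c>0\qquad\text{if }|t-s|\le\frac1{2\lambda}.
\]
On the other hand, the dispersive estimate in Lemma \ref{LS} gives $\|b_0^s\|_{L^p}\lesssim\lambda^{-\frac dp-(d-1)(\frac12-\frac1p)}$.

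Let $b_0=\sum_ib_0^{s_i}(\cdot-x_i)$, where $s_i$ runs over $[\frac12,1]\cap\lambda^{-1}\mathbb Z$. All the functions involved decay rapidly, uniformly for $t\in[0,1]$. If the points $x_i$ are far enough apart, the left side of \eqref{linest} is thus $\gtrsim1$. The right side is
\[
\lesssim\lambda^{\frac1p-(d-1)(\frac12-\frac1p)}=\lambda^{\frac dp-\frac{d-1}2},
\]
which tends to zero as $\lambda\to\infty$. This is a contradiction.\qed

\subsection{The proof of Theorem \ref{T3}(ii)}

\textbf{Step 1: the data.} Let $\nu=\frac{d-1}2\ge1$ and $y=|x|$. Fix $\psi\in C_c^\infty(0,2)$ with $\psi(1)=1$. For large $\lambda$, take
\[
a_0=0,\qquad u_0=0,\qquad b_0=A\psi(\lambda(y-1)),\qquad w_0=-b_0\,x/y.
\]
If $d=3$, let $A=\lambda^{-1}(\log\lambda)^{-1/2}$. If $d\ge4$, let $A=\lambda^{-1-s}$ with $\frac{d-1}p<s<\frac{d-3}2$; this is possible by the hypothesis on $p$. We have $\|W_0\|_{L^1}\lesssim A/\lambda$ and $\|\nabla^kW_0\|_{L^p}\lesssim A\lambda^{k-1/p}$ for every $k\geq0$. Hence
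\[
\|U_0\|_{E_{p,p}}\lesssim A\lambda^{1+\frac{d-1}p}\to0.
\]
Define $I(t)$, $T_*<1$, $y_*$ and $\mu$ by
\[
I(t)=\int_0^te^{-t'/2}(1-t')^{-\nu}dt',\qquad A\lambda I(T_*)=2,\qquad y_*=1-T_*,\qquad\mu=\frac1{\lambda y_*}.
\]
Then $y_*\to0$. More precisely, $\log(1/y_*)\sim(\log\lambda)^{1/2}$ if $d=3$, and $y_*\sim\lambda^{-s/(\nu-1)}$ if $d\ge4$. In both cases $I(T_*)\gtrsim y_*^{1-\nu}$, and so
\begin{equation}\label{mu}
\mu\to0,\qquad Ay_*^{1-\nu}\lesssim\lambda^{-1},\qquad Ay_*^{-\nu}\lesssim\mu.
\end{equation}
Assume that the solution exists on $[0,T_*]$. It is spherically symmetric by uniqueness, and we identify $u$ and $w$ with their radial components. Note that $W\in\mathcal C([0,T_*];C^1)$.

\textbf{Step 2: energy.} The relative energy density $\mathcal H=\frac12n|w|^2+n\log n-n+1$ of the Euler phase satisfies
\begin{equation}\label{H}
\partial_t\mathcal H+\div\big((\mathcal H+n-1)w\big)=nw\cdot(u-w).
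\end{equation}
Let $\mathcal H_{\rm tot}=\mathcal H+\frac12\rho|u|^2+\rho\int_1^\rho\frac{P(z)-P(1)}{z^2}dz$. It obeys a local balance law with dissipation $|\nabla u|^2+n|u-w|^2$. The flux is bounded by $C(1+\|u\|_{L^\infty})\mathcal H_{\rm tot}+|u||\nabla u|$, where $C$ depends on the solution. Multiply this law by $e^{-\varepsilon\langle x\rangle}$, apply Gr\"onwall's lemma, and let $\varepsilon\to0$. The constant $C$ disappears in the limit, and we obtain
\begin{equation}\label{en}
\sup_{t\le T_*}\int\mathcal H_{\rm tot}\,dx+\int_0^{T_*}\!\!\int\big(|\nabla u|^2+n|u-w|^2\big)dx\,dt\lesssim\int\mathcal H_{\rm tot}(0)\,dx\lesssim\frac{A^2}\lambda.
\end{equation}
The Cauchy-Schwarz inequality in the radial variable gives $y^{(d-2)/2}|u(t,y)|\lesssim\|\nabla u(t)\|_{L^2}$. Consequently,
\begin{equation}\label{ub}
\int_0^{T_*}\sup_{0<y\le2}y^\nu|u(t,y)|\,dt\lesssim A\lambda^{-1/2}.
\end{equation}

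\textbf{Step 3: one incoming characteristic.} Put $z_\pm=w\pm b$. Let $y(t)$ solve $\dot y=w(t,y)-1$, with $y(0)=1$ or $y(0)=1+\lambda^{-1}$. Along this curve,
\[
\dot z_-=\Big(\frac\nu y-\frac12\Big)(z_++z_-)+u.
\]
Hence $\Sigma=e^{t/2}(1-t)^\nu z_-$ satisfies
\begin{equation}\label{Sig}
\dot\Sigma=\nu\Big(\frac1y-\frac1{1-t}\Big)\Sigma+e^{t/2}(1-t)^\nu\Big[\Big(\frac\nu y-\frac12\Big)z_++u\Big].
\end{equation}
Suppose that on some interval $[0,t_1]\subset[0,T_*]$,
\begin{equation}\label{boot}
|y(t)-(1-t)|\le5\lambda^{-1},\qquad|\Sigma(t)|\le3A.
\end{equation}
All time integrals below are taken over $[0,t_1]$, along the curve. By \eqref{mu}, we have $y\sim1-t$, $|z_-|\lesssim\mu$ and $\int|z_-|\,dt\lesssim\lambda^{-1}$.

Integrate \eqref{H} over the region $\{|x|<y(t),\ 0<t<t_1\}$. The flux through its lateral boundary is $\mathcal F=\mathcal H+(n-1)w$, and \eqref{en} gives
\[
\int y^{2\nu}\mathcal F\,dt\lesssim A^2/\lambda.
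\]
Near the origin of the $(b,w)$ plane, $\mathcal F=\frac12z_+^2+O(|z_+|^3+|z_-|^3)$. If instead $|z_+|$ exceeds a fixed small constant, then, as $z_-$ is small, $b$ and $w$ both have the sign of $z_+$ and modulus at least $|z_+|/4$. In that case $\mathcal F\ge(e^b-1)w\gtrsim|z_+|$. Altogether,
\[
\mathcal F\ge c\min\{z_+^2,|z_+|\}-C|z_-|^3.
\]
Since $\int y^{2\nu}|z_-|^3dt\lesssim A^2\int|z_-|\,dt\lesssim A^2/\lambda$, we conclude that
\[
\int y^{2\nu}\min\{z_+^2,|z_+|\}\,dt\lesssim A^2/\lambda.
\]
Use the Cauchy-Schwarz inequality where $|z_+|\le1$, and this bound directly elsewhere. By \eqref{mu},
\begin{equation}\label{zp}
\int y^{\nu-1}|z_+|\,dt\lesssim A\mu^{1/2}+y_*^{-\nu-1}\frac{A^2}\lambda\lesssim A\mu^{1/2},\qquad
\int|z_+|\,dt\lesssim y_*^{1-\nu}A\mu^{1/2}\lesssim\frac{\mu^{1/2}}\lambda.
\end{equation}
Moreover, $\int|\frac1y-\frac1{1-t}|\,dt\lesssim\mu$. Inserting this, \eqref{ub} and \eqref{zp} into \eqref{Sig} gives $|\Sigma(t)-\Sigma(0)|\lesssim A\mu^{1/2}$. As $\dot y=-1+\frac12(z_++z_-)$, it follows that
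\begin{equation}\label{yt}
y(t)=y(0)-t+\tfrac12\Sigma(0)I(t)+O(\mu^{1/2}\lambda^{-1}).
\end{equation}
We have $|\Sigma(0)|\le2A$ and $AI(t)\le2/\lambda$. For large $\lambda$, the last two estimates thus strictly improve \eqref{boot}. By continuity, \eqref{yt} holds on all of $[0,T_*]$.

\textbf{Step 4: crossing.} The curve issued from $1$ has $\Sigma(0)=0$, and at time $T_*$ it reaches $y_*+o(\lambda^{-1})$. The curve issued from $1+\lambda^{-1}$ has $\Sigma(0)=-2A$, and it reaches $y_*-\lambda^{-1}+o(\lambda^{-1})$. The two curves have therefore crossed, which is impossible because $w$ is Lipschitz. So the solution does not exist on $[0,T_*]$.\qed

\section{Appendix: Besov spaces and linear estimates}\label{s5}

We use the homogeneous blocks $\Dj$, with spectrum in $\{\frac342^j\le|\xi|\le\frac832^j\}$, and the cut-offs $\dot S_j$ of \cite[Chapter 2]{BCD}. We write $f^\ell=\sum_{j\le J}\Dj f$ and $f^h=f-f^\ell$. Bony's decomposition is $fg=T_fg+T_gf+R(f,g)$, with $T_fg=\sum_j\dot S_{j-1}f\,\Dj g$. Bernstein's inequality gives $\B^s_m\hookrightarrow\B^s_{m'}$ for $m\le m'$, and $\B^0_m\hookrightarrow L^\infty$. Homogeneous Fourier multipliers, such as $\PP$ and $\QQ$, act on each block in $L^m$ and in $X$. The bilinear estimates below also hold for Chemin-Lerner norms, with H\"older's inequality in time.

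\begin{lemma}
Assume \eqref{pq}, and let $2\le m\le q$. Then
\begin{align}
\|T_fg\|_{\B^{s_1+s_2}_p}&\lesssim\|f\|_{\B^{s_1}_q}\|g\|_{\B^{s_2}_q}\qquad\text{if }s_1\le-\gamma,\label{A1}\\
\|R(f,g)\|_{\B^{s_1+s_2}_p}&\lesssim\|f\|_{\B^{s_1}_q}\|g\|_{\B^{s_2}_q}\qquad\text{if }s_1+s_2\ge-1,\label{A2}\\
\|fg\|_{\B^{-1}_m}+\|T_fg\|_{\B^{-1}_m}&\lesssim\|f\|_{\B^0_q}\|g\|_{\B^{-1}_m},\label{A3}\\
\|fg\|_{\B^{-1}_p}&\lesssim\|f\|_{\B^{-\gamma}_q}\|g\|_{\B^{\gamma-1}_q}+\|f\|_{\B^0_q}\|g\|_{\B^{-1}_q},\label{A4}\\
\|fg\|_{\B^0_m}&\lesssim\|f\|_{L^\infty}\|g\|_{\B^0_m}+\|g\|_{L^\infty}\|f\|_{\B^0_m},\label{A5}\\
\sum_j2^{j(\frac dm+s)}\|[v\cdot\nabla,\Dj]f\|_{L^m}&\lesssim\|\nabla v\|_{\B^0_q}\|f\|_{\B^s_m}\qquad\text{for }s=-1,0.\label{A6}
\end{align}
If $k$ is smooth on a neighbourhood of $\{|z|\le\frac12\}$, $k(0)=0$ and $\|f\|_{L^\infty}\le\frac12$, then
\begin{equation}\label{comp}
\|k(f)\|_{\B^s_m}\lesssim\|f\|_{\B^s_m}\qquad\text{for }-\tfrac dm<s\le0.
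\end{equation}
\end{lemma}

\begin{proof}
Define $q^*$ by $\frac1{q^*}=\frac1p-\frac1q$. Then $q^*\ge q$, because $q\le2p$. Bernstein's inequality gives
\[
\|\dot S_{j-1}f\|_{L^{q^*}}\lesssim2^{-j(\gamma+s_1)}\|f\|_{\B^{s_1}_q},
\]
and \eqref{A1} follows from H\"older's inequality. For \eqref{A2}, estimate each term of the remainder in $L^{q/2}$ and pass to $L^p$ by Bernstein's inequality. The sum converges since $\frac{2d}q+s_1+s_2>0$. Estimate \eqref{A4} follows from these two.

In \eqref{A3}, the term $T_fg$ is bounded using $f\in L^\infty$. For $T_gf$, place $\dot S_{j-1}g$ in $L^{m^*}$, where $\frac1{m^*}=\frac1m-\frac1q$, and use $\frac d{m^*}\le\eta+\gamma<1$. For the remainder, use $\frac1m+\frac1q\le1$ and $\frac dm+\frac dq>1$.

Estimates \eqref{A5}, \eqref{A6} and \eqref{comp} are the standard tame, commutator and composition estimates of \cite[Corollary 2.54, Lemma 2.100, Theorem 2.61]{BCD}. The index condition for the commutator estimate, $-\frac dq<\frac dm+s<1+\frac dq$, holds by \eqref{pq}.
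\end{proof}

\begin{lemma}\label{LX}
We have $\|fg\|_X\le\|g\|_{L^\infty}\|f\|_X$ and $\|g*f\|_X\lesssim\|g\|_{L^1}\|f\|_X$. If $|\chi(x)|\lesssim\langle x\rangle^{-d-1}$ and $\tau\in\{1,\frac12,\frac14,\dots\}$, then, uniformly in $\tau$,
\begin{equation}\label{Xloc}
\big\|\big(\|\chi(\cdot/\tau-k)f\|_{L^2}\big)_{k\in\mathbb Z^d}\big\|_{\ell^p}\lesssim\|f\|_X.
\end{equation}
If $j\ge0$, $f$ has spectrum in $B(0,C2^j)$ and $\theta\in C_c^\infty$, then
\begin{align}
&\|f\|_{L^m}\lesssim2^{j(\frac d2-\frac dm)}\|f\|_X\qquad(p\le m\le\infty),\label{XB}\\
&\|[v\cdot\nabla,\theta(2^{-j}D)]f\|_Y\lesssim\|\nabla v\|_{L^\infty}\|f\|_Y\qquad(Y=X\text{ or }Y=L^m).\label{Xcom}
\end{align}
Finally, under \eqref{pq} and for general $f$,
\begin{equation}\label{Xcom2}
\sum_{j>J}2^{j\frac dp}\|[v\cdot\nabla,\Dj]f\|_X\lesssim\|\nabla v\|_{L^\infty}\sum_{j>J-5}2^{j\frac dp}\|\Dj f\|_X+\|v\|_{\B^1_q}\|f\|_{\B^0_q}.
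\end{equation}
\end{lemma}

\begin{proof}
Translations are uniformly bounded on $X$, which gives the convolution bound. For \eqref{Xloc}, Young's inequality for sequences reduces the left side to the $\ell^p$ norm of the $L^2$ norms of $f$ on the cubes $\tau(k+[0,1)^d)$. Group these into unit cubes and use $\ell^2\subset\ell^p$.

For \eqref{XB}, take $\chi$ as in Step 2 of the proof of Lemma \ref{Lsound}. Apply Bernstein's inequality to each $\chi(\cdot-k)f$, and use \eqref{Xloc}. If $h_j$ is the kernel of $\theta(2^{-j}D)$, the commutator in \eqref{Xcom} is pointwise at most $\|\nabla v\|_{L^\infty}(|x||h_j|)*|\nabla f|$. This proves \eqref{Xcom}; the argument is valid for all $j\in\mathbb Z$.

For \eqref{Xcom2}, write
\[
[v\cdot\nabla,\Dj]f=\sum_{|j'-j|\le4}[\dot S_{j'-1}v\cdot\nabla,\Dj]\dot\Delta_{j'}f+\sum_{j'\ge j-2}\dot\Delta_{j'}v\cdot\nabla\dot S_{j'+2}\Dj f-\Dj\big(T_{\partial_if}v^i+R(v^i,\partial_if)\big).
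\]
The first sum is bounded by \eqref{Xcom}, and the second by using $\|\dot\Delta_{j'}v\|_{L^\infty}\lesssim2^{-j'}\|\nabla v\|_{L^\infty}$. The last term is bounded in $\B^0_p$ by \eqref{A1} and \eqref{A2}.
\end{proof}

The last lemma records the classical Strichartz and dispersive estimates for the wave equation, in the form used above.

\begin{lemma}[{\cite{KT}, \cite[Chapter 8]{BCD}}]\label{LS}
Let $2<\varrho\le\infty$ and $2\le m<\infty$ be admissible, that is, $\frac1\varrho\le\frac{d-1}2(\frac12-\frac1m)$. Let $G=(\varphi,\psi)$ have spectrum in $\{2^{j-1}\le|\xi|\le2^{j+2}\}$ and solve $\partial_tG+A(\nabla)G=F$ on an interval $I\ni t_0$. Then
\[
\|(\varphi,\QQ\psi)\|_{L^\varrho(I;L^m)}\lesssim2^{j(\frac d2-\frac dm-\frac1\varrho)}\big(\|G(t_0)\|_{L^2}+\|F\|_{L^1(I;L^2)}\big).
\]
Moreover, if $\widehat f\in C_c^\infty(\R^d\setminus\{0\})$ and $2\le m\le\infty$, then $\|e^{it\Lambda}f\|_{L^m}\le C_f\langle t\rangle^{-(d-1)(\frac12-\frac1m)}$.
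\end{lemma}

\end{document}
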